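\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm,hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\bm{X}}
\newcommand{\Y}{\bm{Y}}
\newcommand{\Z}{\bm{Z}}
\newcommand{\T}{\bm{T}}
\newcommand{\N}{\bm{N}}
\newcommand{\F}{\bm{F}}
\newcommand{\U}{\bm{U}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bo}{\bm{\omega}}
\newcommand{\bD}{\bm{\Delta}}
\newcommand{\p}{\partial}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}
\newcommand{\sn}{\mathsf{s}}
\newcommand{\cs}{\mathsf{c}}
\newcommand{\tO}{\widetilde O}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Classical elastohydrodynamics below the energy space]{Critical existence and nonuniqueness in classical elastohydrodynamics for a free-ended filament}
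\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the planar motion of an inextensible elastic filament with free ends under resistive force theory. The problem is known to be globally well-posed for initial curvature in $L^2$, while scaling suggests well-posedness down to $H^{-1/2}$. We prove two results. (1) Every initial curve in the critical space, however large, launches a global solution which is smooth for positive times. We find the optimal rate of smoothing, which is slower than the linear rate. (2) Uniqueness fails in every Sobolev space below $L^2$, even near the straight filament. Finite bending energy is therefore the exact Sobolev threshold for well-posedness.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A thin elastic filament in a viscous fluid bends easily but hardly stretches. Its classical description combines resistive force theory for the drag, Euler--Bernoulli theory for the bending, and a tension which enforces inextensibility. For planar motion with free ends, Mori and Ohm \cite[Theorem 1.1]{MO} proved local well-posedness for initial curvature in $L^2$, and global well-posedness when this norm is small. Albritton and Ohm \cite[Theorem 1.1]{AO} removed the smallness assumption. Isotropic drag had been treated earlier in \cite{Koiso,Oelz}, and a nonlocal model is solved in the same energy space in \cite{Ohm}.

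As observed in \cite{MO}, the space $H^s$ is subcritical for the curvature whenever $s>-1/2$, so one expects well-posedness well below $L^2$, although the tension stops the contraction argument there. For an open filament in a two-dimensional Stokes fluid, Zhou \cite{Zhou} has confirmed the corresponding expectation. We show that for resistive force theory its existence part is true and its uniqueness part is false.

\emph{Aim 1: Existence at critical regularity.}
A wrinkle stores length. Before it can flatten, this length must be pushed along the whole filament against tangential drag. The filament is thus under compression, which acts as a backward heat operator whose size is not controlled by scaling. This mechanism was studied by Hallatschek, Frey and Kroy \cite{HFK}, whose weakly bending model guides both of our proofs. We show that the length stored at small scales is nevertheless almost monotone.

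\emph{Aim 2: The threshold for uniqueness.}
Compression also causes buckling. We construct a filament which passes through infinitely many buckling events as $t\downarrow0$. Each event amplifies a perturbation and hands it to the next larger scale, so that a perturbation can enter from infinite frequency. Lacunary inverse cascades have produced nonuniqueness in other equations, notably in the work of Coiculescu and Palasek \cite{CP} on Navier--Stokes from critical data. Here the data are subcritical.

\subsection{Setup and statement of results}
Let $I=[0,1]$ and $0\le\gamma\le1$. The centerline $\X(s,t)\in\R^2$ and the tension $\tau$ satisfy
\begin{equation}\label{classical}
\X_t=-({\bf I}+\gamma\X_s\X_s^{\rm T})\F_s,\qquad \F=\X_{sss}-\tau\X_s,\qquad |\X_s|=1,\qquad \X_{ss}=\F=0\ \text{ on }\p I .
\end{equation}
By a \emph{solution} we mean a map $\X\in C([0,\infty);L^2(I))$ which is smooth and satisfies \eqref{classical} for $t>0$. We write $\T=\X_s=(\cos\theta,\sin\theta)$, $\N=\T^\perp$ and $\kappa=\theta_s$, and $\norm{\cdot}$ is the $L^2(I)$ norm. Set
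\[
\beta=1+\gamma,\qquad c_\beta=\tfrac{1+\beta}{2\beta},\qquad P=-\tau-\kappa^2,\qquad Q=P-\tfrac12\kappa^2,\qquad \Pi=P-c_\beta\kappa^2 .
\]
Then $\F=\kappa_s\N+P\T$, and \eqref{classical} gives
\begin{gather}
\X_t=-\F_s-\gamma Q_s\T=-(\kappa_{ss}+P\kappa)\N-\beta Q_s\T,\label{velocity}\\
\beta Q_{ss}=\kappa(\kappa_{ss}+P\kappa),\qquad\text{equivalently}\qquad -\beta\Pi_{ss}=\kappa_s^2-P\kappa^2,\label{tension}\\
\kappa_t+\mc L\kappa=\mc F(\kappa):=-(P\kappa)_{ss}-\beta(\kappa Q_s)_s .\label{curvature}
\end{gather}
Here $\kappa=\kappa_s=P=0$ on $\p I$, and $\mc L=\p_s^4$ has clamped boundary conditions and first eigenvalue $\lambda_1$. A solution of \eqref{curvature} determines $\X$ up to a fixed rigid motion. The bending energy $E=\frac12\norm{\kappa}^2$ obeys
\begin{equation}\label{energy}
E'=-D^2,\qquad D^2=\int_I(\kappa_{ss}+P\kappa)^2+\beta Q_s^2,\qquad \norm{\F_s}\le D,\qquad \norm{\X_t}\le2D .
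\end{equation}
We measure the length stored below scale $\ell$ by
\[
S_\ell=\min_{\U\in H^1(I;\R^2)}\big(\norm{\T-\U}^2+\ell^2\norm{\U_s}^2\big).
\]
Note that $\X\in H^{1+\alpha}$ corresponds to $\kappa\in H^{\alpha-1}$. The energy space is $\alpha=1$, and the critical space is $\alpha=\frac12$.

\begin{theorem}[Global existence]\label{thm:existence}
Let $\X_{\rm in}$ be parameterized by arclength, and let $\frac12\le\alpha<1$.
\begin{enumerate}
\item If $\X_{\rm in}\in H^{1+\alpha}(I)$, there is a solution $\X\in C([0,\infty);H^{1+\alpha}(I))$ with $\X(0)=\X_{\rm in}$ and
\begin{equation}\label{rate}
E(t)\le C\,t^{-\frac{1-\alpha}{1+\alpha}} .
\end{equation}
\item The constant in \eqref{rate} is uniform on a small $H^{1+\alpha}$ ball around a straight filament. On no such ball does \eqref{rate} hold uniformly with a smaller exponent.
\item There is an absolute $\epsilon_*>0$ such that a solution with $E(t)\le Ct^{-1/3}$ exists whenever $\X_{\rm in}$ satisfies $\limsup_{\ell\to0}S_\ell/\ell<\epsilon_*^2$.
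\item Every solution satisfies $E(t)\le4/t$, and $\norm{\kappa(t)}_{H^1}\le Ce^{-\lambda_1t}$ for $t\ge1$, with $C$ absolute.
\end{enumerate}
\end{theorem}

Part (3) allows corners of small angle. For the linearized equation, the exponent in \eqref{rate} would be $\frac{1-\alpha}{2}$. The proof is given in Section \ref{sec:existence}.

\begin{theorem}[Nonuniqueness]\label{thm:nonunique}
Let $0<\gamma\le1$. There is an arclength-parameterized curve $\X_{\rm in}$ which is the initial value of infinitely many solutions, each of which satisfies
\[
\X\in C([0,\infty);H^{1+\alpha}(I))\ \text{ for all }\alpha<1,\qquad \sup_{t>0}t^{\eta}E(t)<\infty\ \text{ for all }0<\eta\le1 .
\]
For any given $\alpha<1$, the curve may be taken arbitrarily close to a straight filament in $H^{1+\alpha}$.
\end{theorem}

Thus the space $L^2$ in the well-posedness theorems of \cite{MO,AO} cannot be replaced by $H^{-\eta}$ for any $\eta>0$. The proof is given in Section \ref{sec:cascade}. We do not settle existence for general supercritical data or for large corners, nor uniqueness in the isotropic case $\gamma=0$.

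\section{Existence: global for large critical data}\label{sec:existence}

\subsection{Preliminaries}
We use the following from \cite[Theorem 1.1 and Section 2]{MO} and \cite[Theorem 1.1]{AO}. Each $\kappa_{\rm in}\in L^2(I)$ has a unique global mild solution $\kappa\in C([0,\infty);L^2)$. It depends continuously on $\kappa_{\rm in}$ and is continuous into $H^2_0$ for $t>0$. If $\norm{\kappa_{\rm in}}$ is below an absolute constant, then $\norm{\kappa}_{H^1}\le Ce^{-\lambda_1t}$ for $t\ge1$.

Let $\mc G$ be the Dirichlet Green's function of $-\beta\p_s^2+\kappa^2$. The maximum principle and \eqref{tension} give
\begin{equation}\label{green}
0\le\mc G\le1,\qquad|\p_s\mc G|\le1,\qquad\int\kappa^2\mc G\le1,\qquad \Pi=\int\mc G\,(\kappa_s^2-c_\beta\kappa^4).
\end{equation}
For a frequency $n\ge1$, put $\norm{u}_{(j)}=\sum_{i\le j}n^{-i}\norm{\p_s^iu}$ and $\sigma=n^4t$.

\begin{lemma}[Regularity]\label{lem:reg}
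Let $B\ge2$. If $\norm{\kappa}_{(2)}\le B$ for $-1\le\sigma\le1$, then $\norm{\p_\sigma^i\kappa}_{(j)}\le B^{C(i,j)}$ for $0\le\sigma\le1$. If the latter bounds hold on $[\sigma',1]$, where $0\le\sigma'\le\frac12$, then solutions of $-\psi_t+\mc L\psi=\mc F'(\kappa)^*\psi$ satisfy $\norm{\psi(\sigma')}_{(7)}\le B^C\sup_{[\sigma',1]}\norm{\psi}$. The exponents are independent of $n$.
\end{lemma}

\begin{proof}
By \eqref{green}, $n^{-4}\mc F$ is smooth from the norm $\norm{\cdot}_{(j+2)}$ to the norm $\norm{\cdot}_{(j)}$. Each of its derivatives is bounded by a polynomial in $\norm{\kappa}_{(j+2)}$, uniformly in $n$. Integration by parts shows that $n^{-4}\mc F'(\kappa)^*$ is likewise of order two. The usual semilinear bootstrap therefore applies on steps of length $B^{-C}$ in $\sigma$. The bounds $\norm{e^{-t\mc L}u}_{(j)}\lesssim(1+\sigma^{-j/4})\norm{u}$, $j\le4$, control the successive time derivatives, all of which satisfy the clamped conditions. Spatial derivatives are then recovered from the equation.
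\end{proof}

\begin{lemma}[Universal bounds]\label{lem:univ}
Every solution satisfies $|P|,|Q|,\frac14\kappa^2\le D$ and Theorem \ref{thm:existence}(4). For $t\ge t_0>0$, all derivatives of $\kappa$ are bounded independently of the solution.
\end{lemma}

\begin{proof}
Since $\F$ and $Q$ vanish at $s=0$, we have $|P|\le|\F|\le D$ and $|Q|\le D$. Hence $\kappa^2=2(P-Q)\le4D$, so $E'\le-E^2/4$ and $E\le4/t$.

For $t\ge t_0/2$, the function $y=\norm{\kappa_{ss}}\le D(1+\norm{\kappa})$ is then bounded in $L^2_t$. Interpolation and \eqref{green} give $\norm{\Pi}_{W^{1,\infty}}\le C(1+y)$ and $\norm{\mc F}\le C(1+y^2)$. Thus $(y^2)'\le C(1+y^2)^2$, and the uniform Gr\"onwall lemma bounds $y$ for $t\ge\frac34t_0$. Lemma \ref{lem:reg} bounds the higher derivatives. Exponential decay follows from the small data theorem, which applies after an absolute time.
\end{proof}

We record some elementary properties of $S_\ell$. It is nondecreasing in $\ell$ and at most $1$, while $S_\ell/\ell^2$ is nonincreasing. With the sum taken over dyadic $\ell\le1$,
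\begin{equation}\label{Sfacts}
\iint_{|s-s'|\le\ell}|\T(s)-\T(s')|^2\lesssim\ell S_\ell,\qquad \norm{\T}_{H^\alpha}^2\simeq1+\sum_\ell\ell^{-2\alpha}S_\ell .
\end{equation}
The minimizer solves $\U-\ell^2\U_{ss}=\T$ with Neumann conditions. Therefore
\begin{equation}\label{Ufacts}
|\U|\le1,\qquad \int(1-\U\cdot\T)=S_\ell,\qquad \norm{1-|\U|}_{L^\infty}^2\lesssim S_\ell/\ell .
\end{equation}

\begin{lemma}[Smoothing]\label{lem:smoothing}
If $S_\ell(t)\le B\ell^{2\alpha}$ for $\ell\le1$ and $0<t\le t_0\le1$, then on this time interval \eqref{rate} holds and $\int_0^tD\le Ct^{\alpha/(1+\alpha)}$, with $C=C(B,\alpha)$.
\end{lemma}

\begin{proof}
Since $\T_{ss}=\F-(P+\kappa^2)\T$,
\[
2E=\int\T_s\cdot\U_s-\ell^2\int\F_s\cdot\U_s+\int(P+\kappa^2)(1-\U\cdot\T).
\]
By Lemma \ref{lem:univ} and \eqref{Ufacts}, $E\le C(\ell^{2\alpha-2}+D\ell^{2\alpha})$. For large $E$, choose $\ell$ so that the first term equals $E/2$. Then $D\ge cE^{1/(1-\alpha)}$, and \eqref{energy} gives \eqref{rate}. Finally, sum the bound $\int_t^{2t}D\le(tE(t))^{1/2}$ dyadically.
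\end{proof}

\subsection{Tension equation}
Through Lemma \ref{lem:apriori} we assume that, for a small $\epsilon$ and some $\ell_0\le\frac14$,
\begin{equation}\label{H}
S_\ell\le\epsilon^2\ell\qquad\text{for }0<\ell\le\ell_0 .
\end{equation}
We write $o(1)$ for quantities which tend to zero with $\epsilon$, uniformly in everything else. Set $d=s(1-s)$ and $M=2\ell_0^{-4}$. The next lemma says that the filament is essentially under compression, and that the pressure dominates $\kappa^2$.

\begin{lemma}\label{lem:pressure}
Under \eqref{H}, we have $\Pi\ge-M$ and $\kappa^2\le o(1)\,(\Pi+2M+d^{-2})$.
\end{lemma}

\begin{proof}
Rescale $[s_0,s_0+r]$ or $[s_0-r,s_0+r]$, of length at most $\ell_0$, by $x=(s-s_0)/r$. In the rescaled variables let $a_0,a_1,a_2$ be the integrals of $\kappa^2,\kappa_x^2,\kappa^4$ against $1-|x|$. Ladyzhenskaya's inequality for radial functions on a disc gives $a_2\le Ca_0(a_0+a_1)$. Moreover,
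\begin{equation}\label{compact}
a_1\le C\quad\Longrightarrow\quad a_0+\kappa(0)^2=o(1).
\end{equation}
Indeed, along a sequence with $\epsilon\to0$, the functions $\kappa-\kappa(0)$ are precompact in the weighted $L^2$ space and in $C(\{|x|\le\frac12\})$. By \eqref{Sfacts} the mean oscillation of $\T$ tends to zero. This excludes $|\kappa(0)|\to\infty$ and forces every limit of $\kappa$ to vanish. Fix a small absolute constant $\eta_0$.

Suppose that $\Pi+Md$ has a negative minimum at $s_0$, say with $s_0\le\frac12$. Use $[s_0,s_0+r]$ with the largest $r\le\ell_0$ for which $a_0\le\eta_0$, and put $u=r^2(\Pi+Md)$. Then $u(0)<0$, $u_x(0)=0$, and
\[
\beta u_{xx}\le\kappa^2u_++\kappa^4-\kappa_x^2-2Mr^4 .
\]
Taylor's formula gives $\sup u_+\le2a_2$, and then $u(1)\ge u(0)$ gives $a_1+Mr^4\le2a_2$. Hence $a_1+Mr^4\le1$. By \eqref{compact}, $a_0<\eta_0$, so $r=\ell_0$. This contradicts $M\ell_0^4=2$.

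Now fix any interior $s_0$, and let $r_0^{-2}=(\Pi+2M+d^{-2})(s_0)$. Use $[s_0-r,s_0+r]$ with the largest $r\le r_0$ for which $a_0\le\eta_0$. The function $u=r^2(\Pi+M)\ge0$ has $u(0)\le1$ and $\beta u_{xx}\le\kappa^2u+\kappa^4-\kappa_x^2$. The identity
\[
u(x)+u(-x)=2u(0)+\int(|x|-|x'|)_+\,u_{xx}(x')\,dx'
\]
gives $\sup u\le4+2a_2$ and, at $x=1$, $a_1\le C+2a_2$. Thus $a_1\le C$. By \eqref{compact}, $r=r_0$ and $r_0^2\kappa(s_0)^2=o(1)$.
\end{proof}

Fix a dyadic $\ell_1\le\epsilon\ell_0^2$. From now on $\ell$ and $r$ are dyadic and at most $\ell_1$, and $\lambda=1/\ell$. Constants $C_0$ may depend on $\epsilon,\ell_0,\ell_1$ and $\alpha$. Since $\kappa^2=2\beta(Q-\Pi)$ and $M\ell_1^2\le2\epsilon^2$, Lemma \ref{lem:pressure} gives
\begin{equation}\label{compare}
|P|+\kappa^2\lesssim|Q|+M,\qquad \lambda^2+Q\simeq\lambda^2+|Q|\simeq\lambda^2+P,\qquad \kappa^2\le o(1)(\lambda^2+\Pi)\ \text{ if }d\ge\ell .
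\end{equation}

\subsection{Estimates near the ends}
Let $\rho=\ell+d$ and $\Sigma_r=\{r\le d\le4r\}$. We always treat the two components of $\Sigma_r$ separately. Define
\[
\mc B_\ell=\ell^2\int\frac{\kappa^2}{\rho^4},\qquad
\mc Q_\ell=\int_{d\ge\ell}\frac{Q_s^2}{\lambda^2+Q}+\lambda^2\int_{\Sigma_\ell}\frac{Q^2}{\lambda^2+Q},\qquad
a^*_\ell=\sum_r\min\Big\{\Big(\frac\ell r\Big)^{1/2},\Big(\frac\ell r\Big)^2\Big\}a_r .
\]
In $S^*_\ell$ only, the sum runs over all dyadic $r\le1$. We write $\mc R_\ell$ for any quantity of the form
\[
\mc R_\ell=o(1)\,(\mc B^*_\ell+\mc Q^*_\ell)+C_0\ell^2(1+D).
\]

\begin{lemma}\label{lem:errors}
Suppose that $0\le\omega\lesssim1$, that $\int_{\Sigma_r}\omega^2\lesssim\epsilon^2(\ell+r)$ for all $r$, and that $\ell^2\int\omega^2\rho^{-6}\lesssim\mc B_\ell$. If $|g|\lesssim\ell^2\rho^{-3}\omega$ and $|g_s|\lesssim\ell^2\rho^{-3}\omega(|\kappa|+\omega/\rho)$, then
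\[
\Big|\int Q_s\,g\Big|+\ell^2\int(|P|+\kappa^2)\,\omega^2\rho^{-4}\le\mc R_\ell .
\]
\end{lemma}

\begin{proof}
Sobolev's inequality for $Q(r^{-2}+Q)^{-1/2}$ gives $Q^2\lesssim r\mc Q_r(r^{-2}+Q)$ on $\Sigma_r$. Hence
\[
\Theta_r:=\sup_{\Sigma_r}|Q|+r^{1/2}\norm{Q_s}_{L^2(\Sigma_r)}\lesssim(\mc Q_r/r)^{1/2}+r\mc Q_r .
\]
Take a partition of unity $\chi_r$ subordinate to the $\Sigma_r$, with one further function supported in $\{d\ge2\ell_1\}$. The last piece contributes at most $C_0\ell^2(1+D)$. Let $g_r$ be the mean of $g$ on $\Sigma_r$, and integrate by parts in $\int Q_s\sum\chi_rg_r$. Since the partition sums to one, only the differences $g_r-g_{2r}$ appear. Thus both integrals in the lemma are bounded by $C\sum\Theta_r\mu_r+\mc R_\ell$, where
\[
\mu_r=r^{-1/2}\norm{g-g_r}_{L^2(\Sigma_r)}+\ell^2\int_{\Sigma_r}\omega^2\rho^{-4}.
\]
Here we used \eqref{compare}, whose term $M$ contributes $\mc R_\ell$ because $M\ell_1^2=o(1)$.

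Put $\varrho=\ell+r$, $\omega_r^2=r^{-1}\int_{\Sigma_r}\omega^2$ and $b_r=\ell^2\int_{\Sigma_r}(\kappa^2+\omega^2\rho^{-2})\rho^{-4}$. Then $\sum b_r\lesssim\mc B_\ell$, and $\omega_r^2\lesssim\min\{1,\epsilon^2\varrho/r\}\le\epsilon(\varrho/r)^{1/2}$. The bounds on $g$ and on $g_s$ give, respectively, $\mu_r\lesssim\ell^2\varrho^{-3}\omega_r$ and $\mu_r\lesssim(\ell/\varrho)\,\omega_r(rb_r)^{1/2}$. Therefore
\[
\Theta_r\mu_r\lesssim\omega_r\frac{\ell^2}{\varrho^2}\mc Q_r+\omega_r\frac\ell\varrho(\mc Q_rb_r)^{1/2}
\lesssim\epsilon^{1/2}\Big(b_r+\Big(\frac\varrho r\Big)^{1/2}\frac{\ell^2}{\varrho^2}\mc Q_r\Big).
\]
Now sum over $r$.
\end{proof}

\begin{lemma}\label{lem:J}
There is a functional $J_\ell$ with $0\le J_\ell\lesssim S^*_\ell$ and $J_\ell'+c\,\mc B_\ell\le\mc R_\ell$.
\end{lemma}

\begin{proof}
For a small absolute $\delta$, let $\mu=(\delta\rho)^{-4}$ and
\[
J_\ell=\frac{\ell^2}2\min_{\Z}\int|\Z_{ss}|^2+\mu|\X-\Z|^2 .
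\]
The minimizer satisfies $\bv:=\mu(\X-\Z)=\Z_{ssss}$, with $\Z_{ss}=\Z_{sss}=0$ on $\p I$. It depends linearly and componentwise on $\X$, and affine functions are reproduced.

Fix $s_0$, and put $\rho_0=\rho(s_0)$ and $\varpi(s)=(1+|s-s_0|/\rho_0)^{-10}$. Let $h$ be a scalar Lipschitz function with $h(s_0)=0$, and let $z$ be the corresponding minimizer. Test $z_{ssss}+\mu z=\mu h$ with $\zeta^2z$, where
\[
\zeta=\rho^2(\rho+\rho_0)^{-2}\big(1+(s-s_0)^2/\rho_0^2\big)^{-6}.
\]
Since $|\p_s^j\zeta|\lesssim\rho^{-j}\zeta$, interpolation on intervals of length $\delta\rho$ absorbs the commutators. Hence
\[
\int\zeta^2(z_{ss}^2+\mu z^2)\lesssim\int\zeta^2\mu h^2\lesssim\rho_0^{-3}\Big(\int\varpi|h_s|\Big)^2 .
\]
Using the equation near $s_0$, we obtain $|z|+\rho_0|z_s|+\rho_0^2|z_{ss}|\lesssim\int\varpi|h_s|$ at $s_0$.

Apply this to the components of $\X-\X(s_0)-(s-s_0)\T(s_0)$. The component along $\T(s_0)$ has $|h_s|=\frac12|\T-\T(s_0)|^2$. With $\omega(s_0)^2=\rho_0^{-1}\int\varpi\,|\T-\T(s_0)|^2$, it follows that
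\begin{equation}\label{vbounds}
|\bv|\lesssim\rho^{-3}\omega,\qquad |\Z_{ss}|\lesssim\rho^{-1}\omega,\qquad |\T\cdot\bv_s|\lesssim\rho^{-4}\omega^2 .
\end{equation}
By \eqref{Sfacts} and $S_{2\ell}\le4S_\ell$, we have $\int_{\Sigma_r}\omega^2\lesssim S_{\ell+r}$ and $J_\ell\lesssim\ell^2\int\omega^2\rho^{-2}\lesssim S^*_\ell$. The inequality $|\T(s)-\T(s_0)|^2\le|s-s_0|\,|\int_{s_0}^s\kappa^2|$ and Fubini's theorem give $\ell^2\int\omega^2\rho^{-6}\lesssim\mc B_\ell$.

By \eqref{velocity},
\[
\ell^{-2}J_\ell'=\int\bv\cdot\X_t=-\int\bv_{ss}\cdot\X_{ss}+\int(P+\kappa^2)\,\T\cdot\bv_s-\gamma\int Q_s\,\T\cdot\bv .
\]
After multiplication by $\ell^2$, the last two terms are at most $\mc R_\ell$, by \eqref{vbounds} and Lemma \ref{lem:errors}. Since $\X=\Z+\bv/\mu$, interpolation gives
\[
\int\bv_{ss}\cdot\X_{ss}=\int|\bv|^2+\bv_{ss}\cdot(\bv/\mu)_{ss}\ge\tfrac12\int|\bv|^2+|\bv_{ss}|^2/\mu .
\]
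The right side dominates $c\int|\X_{ss}|^2\rho^{-4}$, by Hardy's inequality $\int|\Z_{ss}|^2d^{-4}\lesssim\int|\Z_{ssss}|^2$.
\end{proof}

\subsection{Evolution equation}
We now introduce a nonlinear version of $S_\ell$ which is almost monotone. Let $w=1-(1-\lambda d)_+^3$. This weight is concave, and $w_{ss}\le-c\lambda^2$ for $d\le\ell/2$. Define
\[
K_\ell=\min_\psi\int w\,\big(1-\cos(\theta-\psi)\big)+\tfrac12\ell^2\psi_s^2 .
\]
Choose a minimizer, measurably in $t$, and write
\[
\U_\ell=(\cos\psi,\sin\psi),\qquad k=\psi_s,\qquad \sn=\sin(\theta-\psi),\qquad \cs=\cos(\theta-\psi).
\]
Then $k_s=-\lambda^2w\,\sn$ and $k=0$ on $\p I$. Put $\omega=(|\T-\U_\ell|+\ell|k|)\,1_{\{d\le8\ell\}}$.

\begin{lemma}\label{lem:K}
We have $K_\ell\lesssim S_\ell\lesssim\sum_{r\le\ell}K_r$ and $\norm{k}_{L^\infty}\le o(1)\lambda$. The function $\omega$ satisfies the hypotheses of Lemma \ref{lem:errors}.
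\end{lemma}

\begin{proof}
By \eqref{Ufacts}, the argument of $\U$ is a competitor, which gives $K_\ell\lesssim S_\ell$. Conversely, comparing both minimizers with $\T$ on $\{r/2\le d\le r\}$ gives
\[
\sup_{d\le r}|\U_r-\U_{r/2}|^2\lesssim(K_r+K_{r/2})/r .
\]
On that set, therefore, $|\T-\U_\ell|\le|\T-\U_r|+C\sum_{r\le r'\le\ell}(K_{r'}/r')^{1/2}$. Summing in $r$,
\begin{equation}\label{TU}
S_\ell\le\norm{\T-\U_\ell}^2+\ell^2\norm{k}^2\lesssim\sum_{r\le\ell}K_r\lesssim\epsilon^2\ell .
\end{equation}
Together with $|k_s|\le\lambda^2$, this gives $\norm{k}_{L^\infty}^3\lesssim\epsilon^2\lambda^3$.

It remains to prove $\lambda^4\int\omega^2\lesssim\mc B_\ell$. Let $\varpi=(1+\delta\lambda(d-\ell)_+)^{-4}$, with $\delta$ small and absolute. Testing $\sn_s=\cs(\kappa-k)$ with $\varpi k$ gives
\[
\int\varpi(\lambda^2w\,\sn^2+k^2)=\int\varpi\,\cs k\kappa+\int\varpi_sk\,\sn+\int\varpi(1-\cs)k^2 .
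\]
By \eqref{TU} and Sobolev's inequality on intervals of length $\ell$, the last term is at most $C\epsilon^2\int\varpi(k^2+\ell^2k_s^2)$. Hence the left side is at most $C\ell^2\mc B_\ell$. Near each end there is then a point with $\ell\le d\le2\ell$, $\cs\ge0$ and $\sn^2\lesssim\ell^3\mc B_\ell$. Integrating $|(\T-\U_\ell)_s|\le|\kappa|+|k|$ from this point finishes the proof.
\end{proof}

Let $\chi_0$ and $\chi$ be cutoffs which rise from $0$ to $1$ on $\{\ell\le d\le2\ell\}$ and on $\{2\ell\le d\le3\ell\}$, respectively. Define
\[
q^2=\lambda^2+\Pi+c_\beta\chi_0\kappa^2,\qquad f=\frac{\lambda^2}{q^2}\le2,\qquad x=\frac\kappa q,\qquad y=\sn+\frac{\kappa_s}{q^2},\qquad z=\frac{k-f\kappa}\lambda .
\]
For $d\ge2\ell$ we have $q^2=\lambda^2+P$ and $|x|+|z|=o(1)$. To leading order, $y$ and $z$ vanish on a sinusoidal wrinkle which is in equilibrium with its pressure. Set
\begin{gather*}
\mc D_\ell=\int\chi\Big(\lambda^2q^2(y^2+z^2)+\frac{\lambda^2Q_s^2}{q^4}\Big)+\lambda^2\int_{d\le\ell/2}\frac{\Pi^2}{\lambda^2+\Pi},\\
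\mc M_\ell=\int\chi\,\lambda^2q^2(1-\cs)^3,\qquad \mc N_\ell=\int_{d\ge2\ell}\lambda^2q^2x^6 .
\end{gather*}

\begin{lemma}\label{lem:main}
For every $\delta>0$ and almost every $t$,
\begin{align}
K_\ell'+c\,\mc D_\ell&\le C\mc B_\ell+(\delta+o(1))\mc M_\ell+C_\delta\,\mc N_\ell+\mc R_\ell,\label{A}\\
\mc M_\ell&\lesssim\mc D_\ell+\mc N_\ell+\mc Q_\ell+\mc B_\ell+\mc R_\ell,\label{B}\\
\mc N_\ell&\le o(1)\,(\mc D+\mc M+\mc N)^*_\ell+\mc R_\ell,\label{C}\\
\mc Q_\ell&\lesssim\mc D^*_\ell+\mc B_\ell+\mc R_\ell .\label{D}
\end{align}
\end{lemma}

\begin{proof}
\emph{Proof of \eqref{A}.} The function $K_\ell$ is locally Lipschitz in $t$. Where it is differentiable,
\[
K_\ell'=\int(w\U_\ell)_s\cdot\X_t=\int(w\U_\ell)_{ss}\cdot\F-\gamma\int Q_s(w_s\cs+wk\sn),
\]
and
\[
(w\U_\ell)_{ss}\cdot\F=(w_{ss}-wk^2)(P\cs-\kappa_s\sn)+(2w_sk-\lambda^2w^2\sn)(P\sn+\kappa_s\cs).
\]
Add the identity
\[
0=\int wf(P\kappa^2-\kappa_s^2)+\beta(wf)_s\Pi_s,
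\]
which follows from \eqref{tension}. On the support of $w_s$ we have $f\Pi_s=\lambda^2\p_s\log(1+\ell^2\Pi)$. Also $P+\gamma Q\ge\beta\Pi$ and $w_{ss}\le0$. Therefore
\begin{gather*}
K_\ell'\le\beta\int w_{ss}\big(\Pi-\lambda^2\log(1+\ell^2\Pi)\big)+\int(\mc I_1+\mc I_2),\\
\mc I_1=(w\U_\ell)_{ss}\cdot\F-Pw_{ss}-\gamma Q_s\big(w_s(\cs-1)+wk\sn\big),\qquad
\mc I_2=wf(P\kappa^2-\kappa_s^2)+\beta wf_s\Pi_s .
\end{gather*}
The first integral supplies the last term of $\mc D_\ell$.

Consider the region near the ends. In $(1-\chi)\mc I_1$, the coefficient of $P$ is $O(\lambda^2\omega^2)$, and the coefficient of $Q_s$ is admissible in Lemma \ref{lem:errors}. The coefficient of $\kappa_s$ has derivative $O(\lambda^2|\kappa|+\lambda^3\omega)$, so we integrate that term by parts. Next, Lemma \ref{lem:pressure} and \eqref{compare} give
\[
wfP\kappa^2\le C\lambda^2\kappa^2+o(1)\frac{w\kappa^2}{d^2},\qquad
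\beta wf_s\Pi_s\le C\frac{w\lambda^2}{q^4}\big((\chi_0\kappa^2)_s\big)^2\le o(1)wf\kappa_s^2+C\lambda^2\kappa^2 .
\]
Since $\int_{d\le3\ell}w\kappa^2d^{-2}\lesssim\mc B^*_\ell$, we obtain $\int(1-\chi)(\mc I_1+\mc I_2)\le C\mc B_\ell+\mc R_\ell$.

For $d\ge2\ell$ we have $w=1$, $f_s=-\lambda^2q^{-4}(Q_s+\kappa\kappa_s)$ and $\beta\Pi_s=\beta Q_s-\kappa\kappa_s$. Moreover,
\begin{align*}
\p_s\big[(\kappa-k)\sn\big]&=\kappa_s\sn+\lambda^2\sn^2+\cs(\kappa-k)^2,\\
\p_s\big[\kappa\sn(1-\cs)\big]&=\kappa_s\sn(1-\cs)+\kappa(\kappa-k)(1-\cs)(1+2\cs).
\end{align*}
Substituting $k=f\kappa+\lambda z$ and $\kappa_s=q^2(y-\sn)$ yields the exact identity
\[
\mc I_1+\mc I_2=\lambda^2\p_s\big[(\kappa-k)\sn+\kappa\sn(1-\cs)\big]-\lambda^2q^2(y^2+z^2-\mc Z)-\beta\frac{\lambda^2Q_s^2}{q^4}-\gamma Q_s(\lambda z\sn+f\kappa y),
\]
where
\[
\mc Z=z^2\big[\sn y-\cs(1-\cs)\big]+\sqrt f\,xz\big[2\sn y-(1-\cs)\big]+x^2\big[(1-f)(1-\cs)^2+(f-2)\sn y+y^2\big].
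\]
The point of the identity is that the part of $\mc Z$ which is free of $y$ and $z$ has degree six.

Multiply by $\chi$ and integrate. The total derivative contributes $O(\mc B_\ell)$. Since $|x|+|z|=o(1)$ and $-\cs(1-\cs)\le(1-\cs)^3$, Young's inequality gives
\[
\mc Z\le\tfrac14(y^2+z^2)+(\delta+o(1))(1-\cs)^3+C_\delta x^6 .
\]
Finally,
\[
|Q_sf\kappa y|=|x|\,\frac{\lambda|Q_s|}{q^2}\,\lambda q|y|,\qquad |Q_s\lambda z\sn|\le|z|^{1/3}\,\frac{|Q_s|}q\,\lambda q\,(|z|+|\sn|^3).
\]
These two terms contribute $o(1)(\mc D_\ell+\mc M_\ell+\mc Q_\ell)$, which proves \eqref{A}.

\emph{Proof of \eqref{B}.} Write $q^2\sn=q^2y-\kappa_s$ and integrate by parts:
\[
\int\chi\lambda^2q^2\sn^6=\int\chi\lambda^2q^2\big[y\sn^5+5\cs\,\sn^4\big((1-f)x^2-\sqrt f\,xz\big)\big]+O(\mc B_\ell).
\]
Hence $\int\chi\lambda^2q^2\sn^6\lesssim\mc D_\ell+\mc N_\ell+\mc B_\ell$. This handles the set $\{\cs\ge0\}$, where $1-\cs\le\sn^2$. The set $\{d\le4\ell\}$ is handled by Lemmas \ref{lem:errors} and \ref{lem:K}.

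Each remaining point is the center of an interval $I'$, of radius at most $\ell$, on which $\cs$ has mean $\frac12$. Indeed, the mean is negative for small radii, and it is $1-o(1)$ for radius $\ell$ by \eqref{TU}. The mean oscillation of $\cs=\T\cdot\U_\ell$ on $I'$ is $o(1)$, so $|I'|\lesssim\int_{I'}\sn^6$. Also $\sup_{I'}q^2\lesssim\inf_{I'}q^2+\ell\int_{I'}Q_s^2/q^2$ by \eqref{compare}. Thus
\[
\int_{I'}\lambda^2q^2\lesssim\int_{I'}\lambda^2q^2\sn^6+Q_s^2/q^2 .
\]
Sum over a subcover with overlap at most two.

\emph{Proof of \eqref{C}.} Let $A_\ell=\{d\ge8\ell,\ \lambda^2\le P\le4\lambda^2\}$. We first show that
\begin{equation}\label{AH}
\ell^2\int_{A_\ell}\kappa^6\le o(1)\,(\mc D_\ell+\mc M_\ell+\mc N_\ell+\mc B_\ell).
\end{equation}
Use units in which $\ell=1$. Let $\zeta$ be the product of a cutoff in $P$ and a cutoff in $s$, equal to one on $A_\ell$ and supported in $\{d\ge4,\ \frac12\le P\le5\}$. On this set
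\[
e:=(1-f)\kappa^2+q^2\sn^2\simeq\kappa^2+\sn^2\lesssim1 .
\]
We have $\kappa_s=q^2(y-\sn)$, $\sn_s=\cs((1-f)\kappa-z)$ and $P_s=Q_s+\kappa\kappa_s$. The leading terms of $e_s$ cancel, leaving
\[
|e_s|+e|P_s|\lesssim e^{1/2}(|y|+|z|+|Q_s|)+e(1-\cs)+e^2 .
\]
Integrating $(\zeta e^2)_s$ and using $e^3\lesssim\kappa^6+(1-\cs)^3$, we bound $\sup_{A_\ell}\kappa^4$ by a constant times $\mc D_\ell+\mc M_\ell+\mc N_\ell+\mc B_\ell$. On $A_\ell$ we have $\kappa^2\lesssim k^2+z^2$, so
\[
\int_{A_\ell}\kappa^6\lesssim\norm{k}^2\sup_{A_\ell}\kappa^4+o(1)\mc D_\ell .
\]
Now \eqref{TU} gives \eqref{AH}.

A point with $P\ge\max\{\ell_1^{-2},256d^{-2}\}$ lies in some $A_r$, and there $\lambda^2q^{-4}\lesssim\min\{\ell^2,r^2\}$. At all other points Lemma \ref{lem:pressure} gives $\kappa^6\le o(1)\kappa^2d^{-4}+C_0$. Summing \eqref{AH} over the scales $r$ proves \eqref{C}.

\emph{Proof of \eqref{D}.} At a point with $d\ge\ell$, choose $r\le\ell/4$ with $r^{-2}\simeq\lambda^2+Q$. Then $Q_s^2/(\lambda^2+Q)$ is bounded by a constant times the integrand of $\mc D_r$. The second part of $\mc Q_\ell$ is at most $C(\mc D_{8\ell}+\mc B_\ell)$ if $8\ell\le\ell_1$. Otherwise it is at most $C_0\ell^2D$.
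\end{proof}

\begin{lemma}[A priori estimate]\label{lem:apriori}
Let $\frac12\le\alpha<1$. Let $\tn{a}$ denote either the sum or the supremum of $\ell^{-2\alpha}a_\ell$ over $\ell\le\ell_1$. If $\epsilon\le\epsilon(\alpha)$ and a finite-energy solution satisfies \eqref{H} on $[0,t]$, then
\[
\tn{S(t)}\le C(\alpha)\,\tn{S^*(0)}+C_0\int_0^t(1+D).
\]
\end{lemma}

\begin{proof}
By starting at a positive time and passing to the limit, we may assume that the solution is smooth on $[0,t]$. Write $\overline a=\tn{\int_0^ta}$, and let $\Xi$ denote the right side of the claim, with constants that may grow. The operation $a\mapsto a^*$ is bounded for $\tn{\cdot}$, because $\frac12<2\alpha<2$.

All the norms below are finite. Indeed, $K_\ell$, $\mc B_\ell$, $\mc Q_\ell$ and $\mc N_\ell$ are $O(\ell^2)$, so \eqref{A} and \eqref{B} give $\int_0^t(\mc D_\ell+\mc M_\ell)=O(\ell^2|\log\ell|)$.

Lemma \ref{lem:J} and \eqref{D} give
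\[
\overline{\mc B}+\overline{\mc R}\le\Xi+o(1)\overline{\mc D},\qquad \overline{\mc Q}\le\Xi+C\overline{\mc D}.
\]
Then \eqref{B} and \eqref{C} give $\overline{\mc N}\le\Xi+o(1)\overline{\mc D}$ and $\overline{\mc M}\le\Xi+C\overline{\mc D}$. Hence \eqref{A} yields
\[
\tn{K(t)}+\overline{\mc D}\le C_\delta\,\Xi+C\big(\delta+C_\delta\,o(1)\big)\overline{\mc D}.
\]
Choose $\delta$ and then $\epsilon$ small, and apply Lemma \ref{lem:K}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Part (4) is contained in Lemma \ref{lem:univ}.

For (3), fix a small $\epsilon$, and suppose that $S_\ell(\T_{\rm in})\le\epsilon_*^2\ell$ for $\ell\le\ell_0$. Here $\epsilon_*=c\epsilon$, with $c$ small and absolute. Let $\U$ be the minimizer for $S_h(\T_{\rm in})$. By \eqref{Ufacts}, $\T^h=\U/|\U|$ is the tangent of a curve of finite energy, and $\T^h\to\T_{\rm in}$ in $L^2$ as $h\to0$. The two monotonicity properties of $S_\ell$ give $S_\ell(\T^h)\lesssim S_\ell(\T_{\rm in})$ for all $\ell$.

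Consider the solution starting from this curve, with the same left endpoint as $\X_{\rm in}$. As long as \eqref{H} holds and $t\le1$, Lemma \ref{lem:smoothing} gives $\int_0^tD\le C_0t^{1/3}$. Apply Lemma \ref{lem:apriori} with $\alpha=\frac12$, the supremum norm, and $\ell_1\le\epsilon_*^2\ell_0^2$. It gives
\[
S_\ell(t)\le(C\epsilon_*^2+C_0t^{1/3})\,\ell\qquad\text{for }\ell\le\ell_1 .
\]
Moreover, $\T$ is bounded in $H^{1/4}$ and $\norm{\X(t)-\X(0)}\le C_0t^{1/3}$. So $\norm{\T(t)-\T(0)}\to0$ as $t\to0$, uniformly in $h$, which controls $S_\ell$ for $\ell_1\le\ell\le\ell_0$. By continuity, \eqref{H} persists on an interval $[0,t_0]$ independent of $h$. By Lemma \ref{lem:univ}, a subsequence converges smoothly for $t>0$ as $h\to0$. The limit satisfies $\norm{\X(t)-\X_{\rm in}}\le C_0t^{1/3}$ and $E\le Ct^{-1/3}$.

For (1), note that $S_\ell(\T_{\rm in})=o(\ell)$, so the construction applies with $\epsilon\le\epsilon(\alpha)$. Lemma \ref{lem:apriori} gives, for every small $\ell_1$,
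\[
\sum_{\ell\le\ell_1}\ell^{-2\alpha}S_\ell(t)\le C\sum_{\ell\le\ell_1}\ell^{-2\alpha}S^*_\ell(\T_{\rm in})+C_0t^{1/3}.
\]
The first term on the right tends to zero with $\ell_1$. Hence $\X(t)\to\X_{\rm in}$ in $H^{1+\alpha}$, and \eqref{rate} follows from Lemmas \ref{lem:smoothing} and \ref{lem:univ}. On a small ball we may take $\ell_0=\frac14$, so all constants are uniform.

It remains to show that the exponent is optimal. Take $n+1$ disjoint translates of a bump function of width comparable to $1/n$, supported in $[\frac14,\frac34]$. Let $\theta_{\rm in}$ range over the sphere $\norm{\theta_{\rm in}}=a:=a_0n^{-\alpha}$ in their span. For small $a_0$ these data lie in any prescribed ball. They satisfy $\norm{\theta_{\rm in}}_{L^\infty}\lesssim a_0$ and $E(0)\lesssim a^2n^2$.

The quantity
\[
\int d\,(1-\cos\theta)=\tfrac16+\int d_s\,\X\cdot(1,0)
\]
is initially at least $ca^2$, and by \eqref{energy} it changes by at most $Can\,t^{1/2}$. So it is still at least $ca^2/2$ at the time $t_n=c'a^2/n^2$, where $c'$ is small. The map $\theta_{\rm in}\mapsto\theta(t_n)$ is continuous and odd. By the Borsuk--Ulam theorem, for some datum $\theta(t_n)$ has mean zero on each of $n$ equal subintervals of $I$. Poincar\'e's inequality then gives $a^2\lesssim\norm{\theta(t_n)}^2\lesssim E(t_n)/n^2$. That is, $E(t_n)\ge c(a_0)\,t_n^{-(1-\alpha)/(1+\alpha)}$.
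\end{proof}

\section{A buckling cascade and nonuniqueness}\label{sec:cascade}

We build a solution in stages, going backward in time. Each stage places a wrinkle of frequency $n$ on top of a much smoother solution. While it lasts, the wrinkle holds the pressure near $n^2$, which amplifies perturbations of frequency $n/\sqrt2$. A small auxiliary wave of frequency $n/\sqrt8$ then converts the amplified perturbation to low frequency.

Let $0<\gamma\le1$. We fix a large $b$, take $m$ large depending on $b$ and $\gamma$, and set
\[
n=m^b,\qquad \varepsilon=n^{-1/10},\qquad \delta=n^{-1/500},\qquad \Gamma=\log^2n,\qquad \sigma=n^4t .
\]
We write $u\lessapprox v$, or $u=\tO(v)$, if $|u|\le m^Cv$ with $C$ independent of $b$ and $m$. Thus each fixed power of $n$ which occurs below dominates all implied constants. The norms $\norm{\cdot}_{(j)}$ refer to the frequency $n$, so $\norm{u}_{L^\infty}\lesssim n^{1/2}\norm{u}_{(1)}$. A dot denotes linearization in a direction $z$.

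If $\norm{\kappa}_{(2)}\lessapprox1$, then \eqref{tension} and \eqref{green} give
\begin{equation}\label{S1}
\norm{\Pi}_{W^{1,\infty}}+\norm{\Pi_{ss}}_{L^1}\lessapprox n^2,\qquad\norm{\Pi_{ss}}\lessapprox n^{5/2}.
\end{equation}
The same bounds hold for $P$ and $Q$. They hold for $\dot\Pi,\dot P,\dot Q$ with an extra factor $\norm{z}_{(2)}$. Expanding \eqref{curvature}, we obtain
\begin{equation}\label{S2}
\mc F(\kappa)=-\Pi\kappa_{ss}+\mc F_1(\kappa),\qquad\norm{\mc F_1'(\kappa)z}\lessapprox n^3\norm{z}_{(2)} .
\end{equation}

\subsection{Construction of one stage}
Let $\bar\kappa$ be a smooth solution for $t\ge0$ with
\begin{equation}\label{background}
\norm{\bar\kappa}_{H^6}+\norm{\bar\kappa_t}_{H^2}\le m^7\qquad\text{for }0\le t\le m^{-4}.
\end{equation}
Put $k_0=\bar\kappa(0)$ and $k(\sigma)=\bar\kappa(n^{-4}(\sigma-m)_+)$. Thus $k$ is frozen until $\sigma=m$ and follows $\bar\kappa$ afterwards. Let $\Lambda\in H^1_0$ minimize $\int\beta\Lambda_s^2+k_0^2\Lambda^2$ subject to $\Lambda(\frac12)=1$, and let $\mu$ be the minimum value. Then $0\le\Lambda\le1$, $|\Lambda_s|\le\mu$ and $1\le\mu\lesssim1+\norm{k_0}^2$.

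The wrinkle $e$ is $\cos(n(s-\frac12))$ multiplied by a fixed bump function of $n^{4/5}(s-\frac12)$, and normalized by $\norm{e}=1$. It satisfies
\[
\norm{e}_{L^\infty}+n^{-1}\norm{e_s}_{L^\infty}+n^{-2}\norm{e_{ss}}_{L^\infty}\lesssim\varepsilon n^{1/2},\qquad \norm{e+n^{-2}e_{ss}}_{(2)}\lesssim\varepsilon^2 .
\]
Suppose that $a\lessapprox1$ and $\norm{\kappa-k_0-ae}_{(2)}\lessapprox\delta$. Then $\kappa^2-k_0^2-a^2e^2$ and $n^{-2}\kappa_s^2-a^2n^{-2}e_s^2$ are $\tO(\delta)$ in $L^1$. We also have the resolvent identity $\Lambda=\mu\,\mc G(\cdot,\frac12)+\int\mc G\,(\kappa^2-k_0^2)\Lambda$. Since $\mc G$ and $\Lambda$ are Lipschitz, \eqref{green} gives, uniformly in $s$,
\begin{equation}\label{S3}
\mc G(s,\tfrac12)=\frac{\Lambda(s)}{\mu+a^2}+\tO(\delta),\qquad n^{-2}\Pi(s)=\frac{a^2\Lambda(s)}{\mu+a^2}+\tO(\delta).
\end{equation}

This suggests the model
\[
A_0'=p_0=\frac x{1+x},\qquad x=2\Gamma e^{2(A_0-\sigma)},\qquad A_0(0)=0 .
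\]
Here $x'=-2p_0$ and $(x+\log x)'=-2$, so $p_0$ decreases. It equals $\frac12$ at a time $\sigma_0\in[\Gamma,2\Gamma]$, and
\begin{equation}\label{model}
\int_0^{\sigma_0}(1-p_0)=\tfrac12\log2\Gamma,\qquad\int_{\sigma_0}^\infty p_0=\tfrac12 .
\end{equation}
The amplification of the stage will be $g(\sigma)=e^{\min\{\sigma,\sigma_0\}/4}$. Its final value $G=e^{\sigma_0/4}$ exceeds every power of $n$.

For a function $A(\sigma)$, let $\varphi(\xi,\sigma)=\xi^2A-\xi^4\sigma$, and let $\varphi_0$ correspond to $A_0$. Write
\[
\mc T[u](s)=n^{1/2}\int_\R e^{in(s-1/2)\xi}\,u(\xi)\,d\xi .
\]
Such functions are tacitly multiplied by a fixed cutoff equal to one on $[\frac14,\frac34]$. Those we use decay rapidly in $n(s-\frac12)$, so the cutoff causes relative errors $O(n^{-100})$, which we suppress. Fix a smooth even $\chi\ge0$, supported in $\frac14\le|\xi|\le\frac12$, with $\chi(8^{-1/2})>0$. Define
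\[
a=(2\mu\Gamma)^{1/2}e^{A-\sigma},\qquad h=\delta\,\mc T\big[\chi(\xi)\,e^{\varphi(\xi,\sigma)-\varphi_0(\xi,\sigma_0)}\big].
\]
If $|A-A_0|\le1$ and $-1\le\sigma\lessapprox1$, then \eqref{model} gives
\begin{equation}\label{hbound}
a\lessapprox e^{-(\sigma-\sigma_0)_+},\qquad \norm{h}_{(2)}+\norm{n(s-\tfrac12)h}_{(2)}\lessapprox\delta\,e^{-|\sigma-\sigma_0|/256}.
\end{equation}

\begin{lemma}\label{lem:stage}
There are a time $\sigma_1$ with $m<\sigma_1\lessapprox1$ and a solution of \eqref{curvature} on $-1\le\sigma\le\sigma_1$ of the form
\[
\kappa=k+ae+h+r,\qquad A'=p:=n^{-2}\Pi(\tfrac12),\qquad A(0)=0,
\]
with the following properties. Throughout, $|A-A_0|+|p-p_0|\lessapprox\delta$ and $\norm{r}_{(2)}\le\varepsilon$. At $\sigma=\sigma_1$ we have $\norm{\kappa-k}_{(2)}\le e^{-m}$. At $\sigma=0$ we have $1+\norm{\kappa}^2\le C\Gamma(1+\norm{k_0}^2)$.
\end{lemma}

\begin{proof}
The initial value of $r$ is not prescribed. It is chosen so as to suppress the instability.

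\emph{Step 1: a linear problem.} The operator $\mc A=n^{-4}\mc L+n^{-2}p_0\,\p_s\Lambda\p_s$ is self-adjoint, and $\mc A'\ge0$ because $p_0$ decreases. For $\zeta$ compactly supported in $-3<\sigma<m+1$,
\[
\int\norm{-\zeta_\sigma+\mc A\zeta}^2=\int\norm{\zeta_\sigma}^2+\norm{\mc A\zeta}^2+\langle\mc A'\zeta,\zeta\rangle\gtrsim m^{-2}\int\norm{\zeta}^2 .
\]
This is the classical solvability estimate for a monotone family of operators; compare \cite{NT}. By duality, $\p_\sigma+\mc A$ has a right inverse $\mc V$ of norm $O(m)$ on $L^2_\sigma L^2_s$. Extend functions $f$ on $[-1,m]$ by zero. Parabolic smoothing then gives $\sup_{[-1,m]}\norm{\mc Vf}_{(3)}\le m^{C_1}\sup\norm{f}$.

Let $\nu=m^{-4C_1-4}$ and $\sigma_1=2m/\nu$, and let $\mc P$ be the spectral projection of $n^{-4}\mc L$ onto $[0,\nu]$. If $q=\mc Pq$, then $\norm{\mc Aq}\lesssim\nu^{1/4}\norm{q}$. Hence $q-\mc V(\mc Aq)$ solves the homogeneous equation and differs from $q$ by at most $\frac12\norm{q}$. By adding such a solution to $\mc Vf$, we can prescribe $\mc Pr(m)$.

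For $\sigma>m$, redefine $\mc A=n^{-4}\mc L$. On $[m,\sigma_1]$, solve for $\mc Pr$ backward from $\mc Pr(\sigma_1)=0$, and solve for $(1-\mc P)r$ forward. Altogether we obtain a linear solution operator for $r_\sigma+\mc Ar=f$ on $[-1,\sigma_1]$, with
\begin{equation}\label{inverse}
\sup e^{\nu\sigma}\norm{r}_{(2)}\lessapprox\sup e^{\nu\sigma}\norm{f}.
\end{equation}
By parabolic smoothing, it is compact from $L^\infty_\sigma L^2$ into $C([-1,\sigma_1];H^2_0)$.

\emph{Step 2: the fixed point.} Take $r\in C([-1,\sigma_1];H^2_0)$ with $\norm{r}_{(2)}\le\varepsilon e^{-\nu\sigma}$. Solve the scalar equation $A'=n^{-2}\Pi(\frac12)$, where $\Pi$ is computed from $k+ae+h+r$. While $|A-A_0|\le1$, \eqref{S3} shows that $\tilde x=a^2/\mu$ obeys
\[
(\tilde x+\log\tilde x)'=-2+\tO(\delta).
\]
Hence $A$ exists on the whole interval, and $|A-A_0|+|p-p_0|\lessapprox\delta$.

The function $u=ae+h$ satisfies $u_\sigma+n^{-4}\mc Lu+n^{-2}p\,u_{ss}=\tO(\varepsilon^2e^{-\nu\sigma})$ in $L^2$. Replacing $n^2p$ by $\Pi$ costs no more, since $|\Pi-n^2p|\lessapprox n^2|s-\frac12|$. The background $k$ is an exact solution for $\sigma>m$, and before that its residual is $\tO(n^{-4})$. By \eqref{S2} and \eqref{S3}, equation \eqref{curvature} therefore takes the form
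\[
r_\sigma+\mc Ar=f[r],\qquad \norm{f[r]}\lessapprox(\varepsilon^2+\delta\varepsilon)\,e^{-\nu\sigma},
\]
with $f$ continuous in $r$. By \eqref{inverse}, Schauder's theorem provides a fixed point. The bounds at $\sigma=0$ and $\sigma=\sigma_1$ follow from \eqref{hbound}, the definition of $a$, and $e^{-\nu\sigma_1}=e^{-2m}$.
\end{proof}

By Lemma \ref{lem:reg}, the new solution is smooth for $\sigma\ge0$. It satisfies \eqref{background} with $n$ in place of $m$, so the construction can be iterated.

\subsection{Amplification}
Fix $0\le\sigma'\le\varepsilon$. In the next two subsections, $\kappa$ may be any smooth solution on $[\sigma',\sigma_1]$ which differs from that of Lemma \ref{lem:stage} by at most $n^{-100}$ in $\norm{\cdot}_{(2)}$. We absorb the difference into $r$ and keep $A$ and $p$ unchanged. Let $\mc U$ be the propagator of the linearized equation, which by \eqref{S2} reads
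\begin{equation}\label{lin}
z_\sigma+n^{-4}\big(\mc Lz+\Pi z_{ss}+\dot\Pi\kappa_{ss}\big)=\tO(n^{-1})\norm{z}_{(2)},\qquad
\dot\Pi=\int\mc G\,(2\kappa_sz_s-2\Pi\kappa z-4c_\beta\kappa^3z).
\end{equation}
We compare $z$ with the evolution of a smoothed point source,
\[
z^0=\mc T\big[\xi^2\exp\big(\varphi(\xi,\sigma)-\varepsilon^{1/3}\xi^4\big)\big].
\]

\begin{lemma}\label{lem:amplify}
\begin{enumerate}
\item For $\sigma'\le\tilde\sigma<\sigma\le\sigma_1$,
\[
\norm{\mc U(\sigma,\tilde\sigma)z}+\min\{1,\sigma-\tilde\sigma\}^{1/2}\norm{\mc U(\sigma,\tilde\sigma)z}_{(2)}\lessapprox\frac{g(\sigma)}{g(\tilde\sigma)}\norm{z}.
\]
\item Suppose also that $\kappa$ satisfies the derivative bounds of Lemma \ref{lem:reg} on $[\sigma',1]$, with $B\lessapprox1$. Let $z$ solve the linearized equation, with
\begin{equation}\label{input}
\Big|\int(z-z^0)(\sigma')\,\psi\Big|\le\varepsilon^{1/4}\norm{\psi}_{(7)}\qquad\text{for all }\psi\in H^7\cap H^2_0 .
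\end{equation}
Then $\norm{z-z^0}_{(2)}\lessapprox\varepsilon^{1/4}g$ for $2\le\sigma\le\sigma_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) With $\zeta=n^{-2}(z_{ss}+\frac12\Pi z)$, we have
\[
n^{-4}\langle\mc Lz+\Pi z_{ss},z\rangle=\norm{\zeta}^2-\tfrac14n^{-4}\norm{\Pi z}^2,\qquad \norm{z}_{(2)}\lesssim\norm{\zeta}+\norm{z}.
\]
Pairing $\zeta$ with $e$ shows that $|\langle z,e\rangle|\le2\norm{\zeta}+\tO(\delta)\norm{z}$. By \eqref{S3},
\begin{gather*}
-n^{-4}\langle\dot\Pi\kappa_{ss},z\rangle=an^{-2}\dot\Pi(\tfrac12)\,\langle e,z\rangle+\tO(\delta)\norm{z}_{(2)}\norm{z},\\
n^{-2}\dot\Pi(\tfrac12)=\frac2{\mu+a^2}\Big(a(1-p_0)\langle e,z\rangle-p_0\int\Lambda^2k_0z\Big)+\tO(\delta)\norm{z}_{(2)} .
\end{gather*}
Since $\norm{\Lambda k_0}^2\le\mu$, it follows that
\[
an^{-2}|\dot\Pi(\tfrac12)|\le4\big(p_0(1-p_0)\big)^{1/2}\norm{z}+\tO(\delta)\norm{z}_{(2)} .
\]
Absorbing $\zeta$, we obtain
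\[
\tfrac12\tfrac{d}{d\sigma}\norm{z}^2\le\big(\tfrac14p_0^2+Cp_0(1-p_0)+\tO(\delta)\big)\norm{z}^2 .
\]
By \eqref{model}, this gives the $L^2$ bound with constant $\Gamma^C$. Smoothing over a step of length $m^{-C}$ gives the rest.

(2) We have
\[
\norm{z^0}_{(2)}+\norm{n(s-\tfrac12)z^0}_{(2)}\lessapprox\varepsilon^{-1/2}g,
\]
and the factor $\varepsilon^{-1/2}$ can be dropped for $\sigma\ge1$. Also $z^0_\sigma+n^{-4}\mc Lz^0+n^{-2}p\,z^0_{ss}=0$.

We claim that $n^{-2}\dot\Pi=\tO(\varepsilon^{1/2}g)$ in the direction $z^0$. In \eqref{lin}, the cubic term is negligible. The contribution of $k+ae$ is bounded by placing $z^0$ and $z^0_s$ in $L^1$, and that of $r$ by placing them in $L^2$. In the contribution of $h$, freeze $\mc G$ and $\Pi$ at $s=\frac12$ and apply Plancherel's theorem. Only $|\xi|\le\frac12$ contributes, and there $e^\varphi\lessapprox g\,e^{-\min\{\sigma,\sigma_0\}/16}$. By \eqref{hbound}, the result is $\tO(e^{-\sigma_0/256}g)$. This proves the claim.

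Thus $z^0$ solves the linearized equation up to an error $\tO(\varepsilon^{1/2}g)$ in $L^2$. Part (1), Lemma \ref{lem:reg} and duality turn \eqref{input} into $\norm{\mc U(1,\sigma')(z-z^0)(\sigma')}\lessapprox\varepsilon^{1/4}$. Duhamel's formula and part (1) finish the proof.
\end{proof}

\subsection{Transfer to low frequency}
Let $k_1=k(\sigma_1)$. For $\psi\in C^4\cap H^2_0$, define $\varsigma\in H^1_0$ by
\begin{equation}\label{varsigma}
\beta\varsigma_{ss}-k_1^2\varsigma=\beta(k_1\psi_s)_s+k_1\psi_{ss}.
\end{equation}

\begin{lemma}\label{lem:transfer}
There is a number $c_*$ with $n^{-7/2}\delta^2G\lessapprox|c_*|\lessapprox n^{-7/2}\delta^2G$, depending only on the stage, such that every $z$ as in Lemma \ref{lem:amplify}(2) satisfies
\[
\int z(\sigma_1)\,\psi=c_*\Big((\psi_{ss}+k_1\varsigma)(\tfrac12)+\tO(\delta)\norm{\psi}_{C^4}\Big).
\]
\end{lemma}

\begin{proof}
Normalize $\norm{\psi}_{C^4}=1$, and work on $2\le\sigma\le\sigma_1$. Let $\X$ be a curve evolution with curvature $\kappa$. Let $\Z$ be its linearization in the direction $z$, so that $\Z_s=\vartheta\N$ with $\vartheta_s=z$. We normalize $\Z$ and $\vartheta$ to vanish at $s=0$, $\sigma=2$. Let $\Y$ be the fixed curve with curvature $k_1$ whose position and tangent at $s=0$ agree with those of $\X(\sigma_1)$. Write $\N_1=\Y_s^\perp$ and $\bD=\X-\Y$.

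\emph{Step 1: the shapes of $\bD$ and $\Z$.} By \eqref{velocity} and \eqref{S1},
\[
\norm{\X_t}\lessapprox n^2,\qquad \norm{\Z_t}\lessapprox n^2(\norm{z}_{(2)}+\norm{\Z}).
\]
The stage lasts for a time $\tO(n^{-4})$, and $\norm{\Z(2)}\lessapprox1$ is negligible compared with $G$. Hence
\[
\norm{\bD}+G^{-1}\norm{\Z}\lessapprox n^{-2},\qquad \norm{\bD_{ss}}+G^{-1}\norm{\Z_{ss}}\lessapprox1 .
\]
By interpolation, $\bD_s$ and $G^{-1}\Z_s$ are $\tO(n^{-1/2})$ in $L^\infty$. So in $L^2$ we have $\bD_{ss}=(ae+h)\N_1+\tO(\varepsilon)$ and $\Z_{ss}=z^0\N_1+\tO(\varepsilon^{1/4}G)$.

Let $y_h$ and $y_z$ be the rapidly decreasing second primitives of $h$ and $z^0$. Apply the inequality $\norm{u}_{L^\infty}\lesssim\norm{u}^{3/4}\norm{u}_{H^2}^{1/4}$ to $\bD-(y_h-n^{-2}ae)\N_1$ and to $\Z-y_z\N_1$. Since $\varepsilon^{1/16}\le\delta^3$, we find that uniformly in $s$,
\begin{equation}\label{shapes}
\bD=y_h\N_1+\tO(n^{-3/2}\delta^3),\qquad\Z=y_z\N_1+\tO(n^{-3/2}\delta^3G).
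\end{equation}

\emph{Step 2: momentum balance.} Put $\bo=(\psi_s\N_1+\varsigma\Y_s)_s$. Then $\norm{\bo}_{C^2}\lessapprox1$, and $\omega_N:=\bo\cdot\N_1=\psi_{ss}+k_1\varsigma$. At $\sigma_1$ we have $\int\Z\cdot\bo=\int z\psi+\tO(n^{-100}G)$. Equation \eqref{varsigma} says exactly that
\[
\Y_s\cdot\bo_s+\gamma(\Y_s\cdot\bo)_s=0 .
\]
This removes the action of the pressure on the background, and \eqref{velocity} gives
\[
\frac d{dt}\int\X\cdot\bo=-\int\X_{ss}\cdot\bo_{ss}+\frac32\int\kappa^2\,\T\cdot\bo_s+\int Q\,\bD_s\cdot\bo_s-\gamma\int Q_s\,\bD_s\cdot\bo .
\]
Linearize this identity, and integrate its last two terms by parts. By Step 1 and \eqref{S1}, the first three terms contribute $\tO(G)$. In the last term, including its boundary values, use \eqref{shapes}. This yields
\[
\frac d{dt}\int\Z\cdot\bo=\gamma\,\omega_N(\tfrac12)\int(Q_{ss}y_z+\dot Q_{ss}y_h)+\tO(n^{1/2}\delta^3G).
\]

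Now use $\beta Q_{ss}=\kappa(\kappa_{ss}+P\kappa)$. The functions $y_h$ and $y_z$ are localized at scale $\tO(n^{-1})$. We may therefore replace $\kappa$, $z$ and $P$ by $h$, $z^0$ and $n^2p$, at a cost $\tO(n^{1/2}\varepsilon^{1/4}G)$. The term $\int\dot Ph^2y_h$ is $\tO(n^{1/2}\delta^3G)$. What remains is $\gamma\omega_N(\frac12)/\beta$ times the linearization, at $y=y_h$ and in the direction $y_z$, of
\[
\int_\R y\,y_{ss}\,(y_{ssss}+n^2p\,y_{ss}).
\]

\emph{Step 3: the transfer does not vanish.} Both $y_h$ and $y_z$ solve $y_t=-y_{ssss}-n^2p\,y_{ss}$. Every rapidly decreasing solution of this equation satisfies $\int y_ty_s^2=-\int y_{ss}^3$, and hence
\[
\int_\R y\,y_{ss}\,(y_{ssss}+n^2p\,y_{ss})=-\frac12\int_\R y_{ss}^3-\frac14\frac d{dt}\int_\R y^2y_{ss}.
\]
Integrate the linearized identity in time. By \eqref{hbound}, $h$ is smaller than any power of $1/n$ at $\sigma=2$ and at $\sigma=\sigma_1$, so the total derivative is negligible. We obtain
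\[
\int z(\sigma_1)\psi=c_*\,\omega_N(\tfrac12)+\tO(n^{-7/2}\delta^3G),\qquad c_*=-\frac{3\gamma}{2\beta}\,n^{-4}\int_2^{\sigma_1}\!\!\int_\R h^2z^0\,ds\,d\sigma .
\]
The upper bound on $|c_*|$ follows from \eqref{hbound}. For the lower bound, note that $h$ and $z^0$ are images under $\mc T$ of nonnegative functions. In Fourier variables we may thus restrict the integral to $|\sigma-\sigma_0|\le1$, to frequencies $\xi_1,\xi_2$ of $h$ near $8^{-1/2}$, and to $|\xi_1+\xi_2-2^{-1/2}|\le1/\Gamma$. There \eqref{model} gives $e^{\varphi(\xi_1+\xi_2,\sigma)}\ge\Gamma^{-C}G$.
\end{proof}

\subsection{Nonuniqueness}
\begin{proof}[Proof of Theorem \ref{thm:nonunique}]
Let $n_0$ be large, and let $n_j=n_{j-1}^b$. Starting from $\kappa^0=0$, construct $\kappa^j$ by Lemma \ref{lem:stage}, with $m=n_{j-1}$ and background $\kappa^{j-1}$. Continue it forward by the flow. A subscript $j$ refers to the quantities of stage $j$.

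We identify the time $\sigma=m$ of stage $j$ with the time $\sigma=0$ of stage $j-1$. The starting times of the stages then converge, and we place their limit at $t=0$. Let $t_j\le n_j^{-3}$ be the time at which stage $j$ reaches $\sigma_1$, and let $I_j=[t_{j+1},t_j]$. In the variables of stage $j$, this is an interval $[\sigma',\sigma_1]$ with $0\le\sigma'\le\varepsilon_j$.

\emph{Step 1: the first solution.} We claim that
\begin{equation}\label{cauchy}
\norm{\kappa^{j+1}-\kappa^j}_{H^2}\le e^{-n_j/2}\qquad\text{on }[t_{j+1},t_1].
\end{equation}
At $t_{j+1}$ the difference is at most $n_{j+1}^2e^{-n_j}$. By induction, Lemma \ref{lem:amplify}(1) applies to $\kappa^j$ on each $I_i$ with $i\le j$. The linearized flow about $\kappa^j$ thus amplifies by at most $n_j^C\prod_{i\le j}G_i\le e^{\log^2n_j}$. The second derivative of $\mc F:H^2_0\to L^2$ is bounded by $n_j^C$ near $\kappa^j$, so the quadratic terms are negligible. This proves \eqref{cauchy}.

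Hence $\kappa^j$ converges to a solution $\kappa$ on $(0,t_1]$, which we continue globally. On $I_j$ it lies within $2e^{-n_j/2}$ of $\kappa^j$. By Lemma \ref{lem:reg} at frequency $n_{j+1}$, its derivatives there are bounded by powers of $n_{j+1}$. Interpolation then shows that $\kappa$ inherits from $\kappa^j$ the derivative bounds required in Lemma \ref{lem:amplify}(2).

On $I_j$ we have $1+E\le\prod_{i\le j}C\log^2n_i$. Therefore
\begin{equation}\label{slow}
E(t)\le C_\eta\,t^{-\eta}\qquad\text{for every }0<\eta\le1 .
\end{equation}

\emph{Step 2: a linear perturbation passes through all stages.} Suppose that $z/c_j$ satisfies \eqref{input} for stage $j\ge2$. We rewrite the conclusion of Lemma \ref{lem:transfer} in the variables of stage $j-1$, using until the end of this step the symbols $n$, $\varepsilon$, $\norm{\cdot}_{(7)}$ and $\tO$ of that stage.

The function $k_1$ is now $\kappa^{j-1}$ at the time $\sigma'$. So $k_1(\frac12)=\tO(\varepsilon n^{1/2})$, while \eqref{varsigma} gives $\varsigma=\tO(n^2)\norm{\psi}_{(7)}$. The remainder in Lemma \ref{lem:transfer} is at most $n^{C-b/500}\norm{\psi}_{(7)}$. For large $b$, it follows that
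\[
\int z(t_j)\psi=c_j\,c_{*,j}\Big(\psi_{ss}(\tfrac12)+\tO(\varepsilon n^{5/2})\norm{\psi}_{(7)}\Big).
\]
On the other hand, the definition of $z^0$ gives
\[
\int z^0(\sigma')\psi=-2\pi n^{-5/2}\psi_{ss}(\tfrac12)+\tO(\varepsilon^{1/3})\norm{\psi}_{(7)} .
\]
Thus $z/c_{j-1}$ satisfies \eqref{input} for stage $j-1$, where $c_{j-1}=-c_j\,c_{*,j}\,n^{5/2}/(2\pi)$. In particular,
\begin{equation}\label{ratio}
n_j^{-4}G_j\le|c_{j-1}/c_j|\le n_j^{-3}G_j .
\end{equation}

\emph{Step 3: the other solutions.} Define the numbers $c_j$ by this recursion, with $c_1=1$. For each $J$, let $z^J$ solve the linearized equation about $\kappa$, with value $c_Jz^0_J$ at $t_{J+1}$. Set
\[
\Phi=g_j\prod_{2\le i\le j}G_i^{-1}\qquad\text{on }I_j .
\]
For $t'\in I_j$ with $j\le J$, and for $t'<t\le t_1$, Lemma \ref{lem:amplify} and \eqref{ratio} give
\[
\norm{z^J(t')}_{H^2}\le n_{j+1}^C\Phi(t'),\qquad \norm{\mc U(t,t')}_{L^2\to H^2}\le n_j^C(t-t')^{-1/2}\frac{\Phi(t)}{\Phi(t')} .
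\]
For $j\ge3$ we have $\Phi\le G_{j-1}^{-1}\le e^{-\frac14\log^2n_{j-1}}$ on $I_j$. Consequently,
\begin{equation}\label{flat}
\sup_j\,\sup_{I_j}\,n_{j+1}^C\,\Phi<\infty\qquad\text{for every }C .
\end{equation}

For small $\eta>0$, let $\kappa+\eta z^J+u$ be the solution of \eqref{curvature} with $u(t_{J+1})=0$. Put $\Theta=\sup\norm{u}_{H^2}/\Phi$, taken over times up to a given $t\le t_1$. As long as $\eta+\Theta$ is small, Duhamel's formula and \eqref{flat} give $\Theta\le C(\eta^2+\Theta^2)$, with $C$ independent of $J$. By continuity, $\Theta\le2C\eta^2$ up to $t_1$.

By Lemma \ref{lem:univ}, a subsequence converges as $J\to\infty$ to a smooth solution $\kappa_\eta$. By \eqref{flat}, $\norm{\kappa_\eta(t)-\kappa(t)}\to0$ as $t\to0$. At the time $\sigma=2$ of stage $1$, Lemma \ref{lem:amplify}(2) bounds $\norm{z^J}$ above and below, uniformly in $J$. Hence $\norm{\kappa_\eta-\kappa}\simeq\eta$ at that time, and infinitely many of the $\kappa_\eta$ are distinct.

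\emph{Step 4: the initial curves coincide.} Each $\kappa_\eta$ satisfies \eqref{slow}. By \eqref{energy}, the corresponding curve obeys $\norm{\X(t')-\X(t)}\le2(tE(t))^{1/2}$ for $t\le t'\le2t$. Interpolating with \eqref{slow} and summing dyadically, we see that it converges in every $H^{1+\alpha}$, $\alpha<1$, as $t\to0$. Since $\kappa_\eta-\kappa\to0$ in $L^2$, the limits are congruent. After rigid motions, all the solutions have the same initial value.

Finally, let $n_0\to\infty$. Then $t_1\to0$ and $\norm{\kappa(t_1)}\to0$, while \eqref{slow} holds uniformly. The same dyadic sum shows that the initial curve approaches a straight filament in $H^{1+\alpha}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AO} D. Albritton and L. Ohm. Rods in flows: the PDE theory of immersed elastic filaments. arXiv:2503.14440, 2025.

\bibitem{CP} M. P. Coiculescu and S. Palasek. Non-uniqueness of smooth solutions of the Navier--Stokes equations from critical data. arXiv:2503.14699, 2025.

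\bibitem{HFK} O. Hallatschek, E. Frey, and K. Kroy. Overdamped stress relaxation in buckled rods. \emph{Phys. Rev. E}, 70:031802, 2004.

\bibitem{Koiso} N. Koiso. On the motion of a curve towards elastica. In \emph{Actes de la Table Ronde de G\'eom\'etrie Diff\'erentielle (Luminy, 1992)}, pages 403--436. Soc. Math. France, 1996.

\bibitem{MO} Y. Mori and L. Ohm. Well-posedness and applications of classical elastohydrodynamics for a swimming filament. \emph{Nonlinearity}, 36, 2023. arXiv:2208.03350.

\bibitem{NT} L. Nirenberg and F. Treves. On local solvability of linear partial differential equations. II. Sufficient conditions. \emph{Comm. Pure Appl. Math.}, 23:459--509, 1970.

\bibitem{Oelz} D. Oelz. On the curve straightening flow of inextensible, open, planar curves. \emph{SeMA J.}, 54:5--24, 2011.

\bibitem{Ohm} L. Ohm. A nonlocal curve evolution for an immersed elastic filament: global existence and convergence to resistive force theory. arXiv:2604.09496, 2026.

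\bibitem{Zhou} H. Zhou. Open inextensible filaments in planar Stokes flow: well-posedness, endpoint asymptotics, and straightening. arXiv:2609.10480, 2026.

\end{thebibliography}

\end{document}
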